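\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{\large\bf LINEAR CONTRACTS UNDER MISSPECIFICATION:\\ A SIMPLER PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a simpler proof of the main theorem of \citet{mud26}: when actions are observable and the parties have proportional variational penalties, some optimal contract is linear in output. We add two inequalities and split their sum in fixed proportions. This turns any contract into a linear one that both parties weakly prefer, after which only the intercept remains to be chosen. The proof uses no pooled criterion, scaling identity, concavity, or worst-case model. The same two steps give Pareto efficiency and lead to a necessary and sufficient condition for uniqueness.
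\end{abstract}

\section{Introduction}

Suppose a principal and an agent must divide an output whose distribution neither of them fully trusts. They use the same index of how implausible each distribution is, but their concerns about misspecification, $\lambda_P$ and $\lambda_A$, may differ. \citet[Theorem 1]{mud26} shows that, with observable actions, it is optimal to pay the agent a fixed wage plus the share $\lambda_P/(\lambda_A+\lambda_P)$ of output. How little is needed to see this? We show that it is enough to write down the definition of each party's value, add, and split the sum (Lemma \ref{lem:improve} and Theorem \ref{thm:linear}).

The mechanism is as follows. Each party values a contract by its lowest penalized expected payoff across models. Under any one model, each party therefore has a nonnegative \emph{slack}: the excess of its penalized expected payoff over that value. The wage schedule cancels from the sum of the two slacks. Now pay each party its old value in cash, and divide what is left of output in proportion to $1/\lambda_A$ and $1/\lambda_P$. The penalties already stand in this proportion, so each party receives a fixed fraction of the total slack, model by model. A fraction of a nonnegative number is nonnegative, so nobody loses.

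Earlier proofs start from the linear candidate and certify that it is optimal. To do so, they compute the optimal surplus or produce a model that supports both parties' valuations. We start from an arbitrary competitor and improve it, so there is no certificate to construct. Section \ref{subsec:compare} makes this comparison precise.

\subsection{Related work}

The sharing formula is classical. It goes back to \citet{borch62} and \citet{wilson68} for expected utility. \citet{bek05,bek07} prove it for convex risk measures that are dilations of a common risk measure; see \citet{rm20} for countably many parties. Up to a sign, variational values with proportional penalties are such dilations, so Theorem \ref{thm:linear} also follows from the work of Barrieu and El Karoui. The contracting formulation and its interpretation are due to \citet{mud26}. We claim no novelty for that statement, and our proofs rely on none of these results.

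Our argument has three antecedents. First, adding the parties' inequalities at a common model is also the opening step of Mudekereza's proof; what we replace is everything after it. Second, the strategy of improving an arbitrary contract to a linear one is used by \citet{carroll15}, in a different problem and by means of a separating hyperplane. Third, Lemma \ref{lem:improve} can be read as an explicit instance of the identity $\rho K+\rho'K=(\rho+\rho')K$ for a convex set $K$ and $\rho,\rho'>0$ \citep[Theorem 3.2]{rock70}. The same geometry underlies aggregation in \citet{gorman53}.

\medskip
\noindent --- \textit{Outline}. Section \ref{sec:setup} fixes notation. Section \ref{sec:fb} states the results and compares the proofs, and Section \ref{sec:conclusion} concludes. The proofs are in Appendix \ref{app:proofs}; the whole proof of the main theorem is Appendix \ref{app:main}.

\section{Setup}\label{sec:setup}

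We use the model of \citet{mud26}. Fix an observable action $a$ with cost $c(a)\in\R$, and let $U_0\in\R$ be the agent's outside option. Output lies in a finite set $\Y\subset\R$. We write $y$ also for the identity map on $\Y$, and we identify numbers with constant payoffs. Under a contract $w\in\R^\Y$, the agent receives $w$ and the principal keeps $y-w$.

A \emph{model} is a distribution $p\in\Delta(\Y)$. The action determines an ambiguity index $\Gamma=\Gamma^a:\Delta(\Y)\to[0,\infty]$, which is convex, lower semicontinuous, and grounded, meaning that $\inf\Gamma=0$. Party $i\in\{A,P\}$ has concern $\lambda_i>0$ and tolerance $\rho_i:=1/\lambda_i$. It evaluates a payoff $x\in\R^\Y$ by the variational criterion of \citet{mmr06},
\[
\V_i(x):=\inf_{p\in\Delta(\Y)}\big\{\E_p[x]+\rho_i\Gamma(p)\big\}.
\]
This value lies between $\min x$ and $\max x$, so it is finite. A model that attains the infimum is called \emph{effective} for party $i$. Finally, set
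\[
B:=U_0+c(a),
\qquad
s:=\frac{\rho_A}{\rho_A+\rho_P}=\frac{\lambda_P}{\lambda_A+\lambda_P}\in(0,1).
\]

\section{First Best}\label{sec:fb}

Since the action is observable, the principal faces only a participation constraint:
\[
(\mathsf{FB}_a)\qquad \max_{w\in\R^\Y}\ \V_P(y-w)\quad\text{subject to}\quad \V_A(w)\ge B.
\]
Our first result replaces any contract by an explicit linear one.

\begin{lemma}\label{lem:improve}
Let $w$ be any contract, with values $u:=\V_A(w)$ and $v:=\V_P(y-w)$. Then the linear contract
\[
\ell:=u+s\,(y-u-v)
\]
satisfies $\V_A(\ell)\ge u$ and $\V_P(y-\ell)\ge v$.
\end{lemma}

The original contract affects the intercept of $\ell$ but not its slope. The principal can therefore restrict attention to contracts of slope $s$, and among these she wants the lowest intercept that the agent accepts.

\begin{theorem}[{\citealp[Theorem 1]{mud26}}]\label{thm:linear}
For every action $a$, the contract
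\[
w^{FB}_a(y)=\alpha_a+\frac{\lambda_P}{\lambda_A+\lambda_P}\,y,\qquad y\in\Y,
\]
solves $(\mathsf{FB}_a)$, where $\alpha_a$ is the unique intercept at which participation binds.
\end{theorem}

Nothing in the rest of this section is needed to prove Theorem \ref{thm:linear}.

\subsection{Welfare implications}

Although the proof never computes the optimal surplus, that surplus can be read off afterwards. Define the pooled value
\[
m:=\inf_{p\in\Delta(\Y)}\big\{\E_p[y]+(\rho_A+\rho_P)\Gamma(p)\big\}.
\]
The next result recovers Corollaries 1 and 2 of \citet{mud26} and the value formula in Proposition 1 of that paper.

\begin{corollary}\label{cor:welfare}
The value of $(\mathsf{FB}_a)$ is $m-B$, and $w^{FB}_a=B+s(y-m)$. At every solution, participation binds, the allocation is Pareto efficient, and some model is effective for both parties. At $w^{FB}_a$, the parties have the same set of effective models.
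\end{corollary}

In this order of reasoning, agreement on effective models is a by-product. Under the linear contract, the two slacks are positive multiples of one function, so they vanish at the same models.

\subsection{Uniqueness and an example}

The inequalities that define the parties' values also describe all other solutions. Let
\[
K:=\big\{x\in\R^\Y:\ \E_p[x]+\Gamma(p)\ge0\ \text{ for all }p\big\},
\qquad
k^*:=\frac{y-m}{\rho_A+\rho_P}.
\]
The set $K$ is an intersection of half-spaces, hence convex, and it contains $k^*$ by the definition of $m$. In the language of risk measures, it is an acceptance set.

\begin{proposition}\label{prop:unique}
A contract $w^{FB}_a+h$ solves $(\mathsf{FB}_a)$ if and only if
\begin{equation}\label{eq:all}
k^*+\lambda_Ah\in K\qquad\text{and}\qquad k^*-\lambda_Ph\in K.
\end{equation}
Hence $w^{FB}_a$ is the only solution if and only if $k^*$ is an extreme point of $K$. This is the case whenever $m$ is attained at a full-support model at which $\Gamma$ is differentiable along the simplex.
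\end{proposition}

The last sentence is the sufficient condition in \citet[Corollary 3]{mud26}. That condition is not necessary. Let $\Y=\{0,1\}$, identify a model with its probability $p$ of output $1$, and take $\lambda_A=\lambda_P=2$ and $\Gamma(p)=\gamma(p-\frac12)^2$, where $0<\gamma\le1$. The pooled objective is $\gamma/4+(1-\gamma)p+\gamma p^2$, so $m=\gamma/4$ is attained only at the boundary model $p=0$. Condition \eqref{eq:all} becomes
\[
2\,\big|(1-p)h(0)+p\,h(1)\big|\le(1-\gamma)p+\gamma p^2\qquad\text{for all }p\in[0,1],
\]
which holds exactly when $h(0)=0$ and $|h(1)|\le(1-\gamma)/2$. The optimal bonuses $w(1)-w(0)$ thus fill the interval $[\gamma/2,\,1-\gamma/2]$. At $\gamma=1$, the optimal contract is unique even though no full-support model attains $m$.

\subsection{Discussion of key assumptions}

The proof of Theorem \ref{thm:linear} uses three features of the model. Risk neutrality makes wages cancel when the two inequalities are added, and makes the intercept a pure transfer. Proportional penalties allow one fraction $s$ to split both output and the total penalty. Unrestricted transfers make $\ell$ admissible.

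Convexity and lower semicontinuity of $\Gamma$ play no role, and finiteness of $\Y$ serves only to keep values finite. The proof applies unchanged to bounded measurable output and contracts on any measurable space, with any grounded index on its probability measures. Lower semicontinuity enters only in Corollary \ref{cor:welfare}, to ensure that an effective model exists.

\subsection{Relation to earlier proofs}\label{subsec:compare}

We know of three other routes to Theorem \ref{thm:linear}.

The \emph{pooling} proof is the one in \citet{mud26}, and it parallels the inf-convolution argument of \citet{bek05}. It introduces a third criterion, with tolerance $\rho_A+\rho_P$, and bounds the sum of the parties' values by its value at $y$. It then establishes a scaling identity that relates criteria with different tolerances. That identity is applied once for each party, to evaluate the linear contract and match the bound.

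The \emph{Jensen} proof is a standard variant. It uses the scaling identity to write $\V_i(x)=\rho_iF(x/\rho_i)$, where $F$ is the criterion with unit tolerance. It shows that $F$ is concave, bounds the sum of the values by Jensen's inequality, and checks that the proportional split attains the bound.

The \emph{supporting-model} proof follows the common-belief logic of \citet{rss08}. For smooth indices, it appears in the sufficiency part of \citet[Proposition 3]{mud26}. It obtains a worst-case model by compactness, shows that this model is effective for both parties under the linear contract, and uses it to price every departure from that contract.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lcccc}
\toprule
Ingredient & Pooling & Jensen & Supporting model & This paper\\
\midrule
A third variational criterion & yes & yes & no & no\\
Scaling identity for values & yes & yes & no & no\\
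Concavity or a supporting inequality & no & yes & yes & no\\
Existence of a worst-case model & no & no & yes & no\\
Constants shift values one for one & yes & yes & yes & yes\\
\bottomrule
\end{tabular}
\caption{What each proof of Theorem \ref{thm:linear} needs.}
\label{tab:compare}
\end{table}

These proofs are already short, and our saving lies mainly in the ingredients listed in Table \ref{tab:compare}. All four rest on the arithmetic fact $s(\rho_A+\rho_P)=\rho_A$. The other three use it to show that a bound is attained, which requires evaluating an infimum or locating a minimizer. We use it inside an inequality that holds at every model, and we only need to check that the old values are still lower bounds.

\section{Conclusion}\label{sec:conclusion}

With proportional penalties, any division of output is weakly dominated by one that pays each party its value in cash and shares the remainder according to tolerances. The optimality of a linear first-best contract follows at once. The argument is specific to observable actions: the replacement protects the agent's value from the prescribed action, but it need not preserve his incentive to choose that action.

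\appendix

\section{Appendix: Proofs}\label{app:proofs}

Below, $\Gamma(p)$ always carries a strictly positive coefficient, so the displayed relations remain valid when $\Gamma(p)=\infty$.

\subsection{Proof of the main theorem}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:improve}]
By the definition of $u$ and $v$, every model $p$ satisfies
\begin{equation}\label{eq:slack}
\E_p[w]+\rho_A\Gamma(p)-u\ge0,
\qquad
\E_p[y-w]+\rho_P\Gamma(p)-v\ge0.
\end{equation}
Adding gives
\begin{equation}\label{eq:add}
S(p):=\E_p[y-u-v]+(\rho_A+\rho_P)\Gamma(p)\ge0.
\end{equation}
Multiplying \eqref{eq:add} by $s$ and by $1-s$ gives, respectively,
\begin{equation}\label{eq:split}
\E_p[\ell]+\rho_A\Gamma(p)-u\ge0,
\qquad
\E_p[y-\ell]+\rho_P\Gamma(p)-v\ge0.
\end{equation}
Since $p$ is arbitrary, $\V_A(\ell)\ge u$ and $\V_P(y-\ell)\ge v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
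By Lemma \ref{lem:improve}, any feasible contract can be replaced, at no loss to the principal, by a feasible contract $t+sy$ with $t\in\R$. Such a contract is worth $\V_A(sy)+t$ to the agent and $\V_P(y-sy)-t$ to the principal. The best feasible $t$ is therefore $\alpha_a=B-\V_A(sy)$, the only one at which participation binds.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{cor:welfare}]
By \eqref{eq:add}, the values $(u,v)$ of any contract satisfy $u+v\le m$. Thus no feasible contract gives the principal more than $m-B$. The step from \eqref{eq:add} to \eqref{eq:split} is valid for any real numbers $u,v$, and \eqref{eq:add} holds for $(u,v)=(B,m-B)$. So $B+s(y-m)$ is feasible and gives the principal at least $m-B$. It is therefore a solution, and the value is $m-B$.

At any solution, $v=m-B$ and $B\le u\le m-v=B$, so participation binds. In particular, $B+s(y-m)=w^{FB}_a$. Moreover, $u+v=m$ is the largest possible sum of values, so the allocation is Pareto efficient.

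By lower semicontinuity and compactness of $\Delta(\Y)$, some model $p^*$ attains $m$. At any solution, the left-hand sides in \eqref{eq:slack} at $p^*$ are nonnegative and sum to $S(p^*)=0$. Both vanish, so $p^*$ is effective for both parties. At $w^{FB}_a$, these left-hand sides are $sS(p)$ and $(1-s)S(p)$ for every $p$, so each party's effective models are exactly the zeros of $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
For $t\in\R$, the definitions give $\V_i(x)\ge t$ if and only if $\lambda_i(x-t)\in K$. By Corollary \ref{cor:welfare}, a contract $w$ is therefore a solution if and only if $\lambda_A(w-B)$ and $\lambda_P(y-w-m+B)$ both lie in $K$. For $w=B+s(y-m)+h$, these vectors are $k^*+\lambda_Ah$ and $k^*-\lambda_Ph$. This proves \eqref{eq:all}.

If some $h\ne0$ satisfies \eqref{eq:all}, then $k^*$ lies strictly between two distinct points of $K$, so it is not extreme. Conversely, if $k^*$ is not extreme, then $k^*\pm d\in K$ for some $d\ne0$, and $h=d/(\lambda_A+\lambda_P)$ satisfies \eqref{eq:all} because $K$ is convex.

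Finally, let $m$ be attained at a full-support model $p^*$ at which $\Gamma$ is differentiable, and suppose $k^*\pm d\in K$. Then
\[
|\E_p[d]|\le f(p):=\E_p[k^*]+\Gamma(p)\qquad\text{for all }p.
\]
The function $f$ attains its minimum value, zero, at $p^*$, a point of differentiability in the relative interior of the simplex. Hence $f(p)=o(\|p-p^*\|)$. The affine function $p\mapsto\E_p[d]$ therefore vanishes at $p^*$ together with its derivative along the simplex, so it vanishes on all of $\Delta(\Y)$. Evaluating at point masses gives $d=0$, so $k^*$ is extreme.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barrieu and El Karoui(2005)]{bek05}
Barrieu, P. and El Karoui, N. (2005). Inf-convolution of risk measures and optimal risk transfer. \emph{Finance and Stochastics}, 9(2):269--298.

\bibitem[Barrieu and El Karoui(2007)]{bek07}
Barrieu, P. and El Karoui, N. (2007). Pricing, hedging and optimally designing derivatives via minimization of risk measures. arXiv:0708.0948.

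\bibitem[Borch(1962)]{borch62}
Borch, K. (1962). Equilibrium in a reinsurance market. \emph{Econometrica}, 30(3):424--444.

\bibitem[Carroll(2015)]{carroll15}
Carroll, G. (2015). Robustness and linear contracts. \emph{American Economic Review}, 105(2):536--563.

\bibitem[Gorman(1953)]{gorman53}
Gorman, W. M. (1953). Community preference fields. \emph{Econometrica}, 21(1):63--80.

\bibitem[Maccheroni et al.(2006)]{mmr06}
Maccheroni, F., Marinacci, M., and Rustichini, A. (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica}, 74(6):1447--1498.

\bibitem[Mudekereza(2026)]{mud26}
Mudekereza, F. (2026). Contracting under misspecification. arXiv preprint, September 2026.

\bibitem[Righi and Moresco(2020)]{rm20}
Righi, M. B. and Moresco, M. R. (2020). Inf-convolution and optimal risk sharing with countable sets of risk measures. arXiv:2003.05797.

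\bibitem[Rigotti et al.(2008)]{rss08}
Rigotti, L., Shannon, C., and Strzalecki, T. (2008). Subjective beliefs and ex ante trade. \emph{Econometrica}, 76(5):1167--1190.

\bibitem[Rockafellar(1970)]{rock70}
Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Wilson(1968)]{wilson68}
Wilson, R. (1968). The theory of syndicates. \emph{Econometrica}, 36(1):119--132.

\end{thebibliography}

\end{document}
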